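# Exotic representations of complex hyperbolic isometry groups via Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monod constructed a one-parameter family of irreducible self-representations of the isometry group of infinite-dimensional complex hyperbolic space. He proved that there are no others under a compatibility hypothesis, which Wang and Yang recently removed. We give a short, self-contained proof of both existence and the unconditional classification. An irreducible representation has an orbit map that preserves right angles. Pythagoras' theorem then determines its distances, and the mean value property determines its Cartan arguments. Continuity of the representation is obtained as a consequence.

## 1. Statements and previous work

Let $H\neq0$ be a complex Hilbert space. Its open unit ball $\mathbb B$ is a complex hyperbolic space, with distance $d$, Cartan argument $\operatorname{Cart}$ and isometry group $\operatorname{Is}(\mathbb B)$. We write $\ell(g)=\inf_x d(gx,x)$ for translation length. Definitions are recalled in §2 and, for kernels, in §7.

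**Theorem A (existence).** *Let $H$ be separable, of finite or infinite dimension, and let $0<t\le1$. There are a separable Hilbert space $H_t$ with ball $\mathbb B_t$, a continuous irreducible representation $\rho_t\colon\operatorname{Is}(\mathbb B)\to\operatorname{Is}(\mathbb B_t)$, and an equivariant map $f_t\colon\mathbb B\to\mathbb B_t$ such that*

$$\cosh d(f_tx,f_ty)=\cosh^t d(x,y),\qquad \operatorname{Cart}(f_tx,f_ty,f_tz)=t\operatorname{Cart}(x,y,z),\tag{1}$$

*and $\ell(\rho_t(g))=t\,\ell(g)$. If $t<1$ or $\dim H=\infty$, then $\dim H_t=\infty$.*

**Theorem B (classification).** *Let $H$ be separable and infinite-dimensional. Let $G$ be $\operatorname{Is}(\mathbb B)$ or its subgroup of holomorphic isometries. Let $\mathbb B'$ be the ball of any complex Hilbert space $H'\ne0$, and let $\rho\colon G\to\operatorname{Is}(\mathbb B')$ be an irreducible homomorphism of abstract groups. Then there are a unique $t\in(0,1]$ and a unique bijective isometry $\gamma\colon\mathbb B_t\to\mathbb B'$ such that*

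$$\rho(g)=\gamma\,\rho_t(g)\,\gamma^{-1}\qquad(g\in G).$$

*In particular, $\rho$ is continuous.*

**Theorem C (kernels).**

(a) *If $(\beta,\alpha)$ is a kernel of complex hyperbolic type, then so is $(\beta^t,t\alpha)$ for $0\le t\le1$.*

(b) *If $t\ge0$ and $(\cosh^t d,\alpha)$ is a kernel of complex hyperbolic type on $\mathbb B$, then $t\le1$ and $\alpha=\pm t\operatorname{Cart}$.*

### Previous proofs

Monod [M] proved Theorem A (his Theorems 1.13 and 1.15) and Theorem C(a) (his Theorem 1.12). He proved that $\alpha=\pm t\operatorname{Cart}$ in C(b) when $t\le 1$ and $\alpha$ is assumed to be a multiple of $\operatorname{Cart}$ (his Theorem 1.19). He classified the irreducible self-representations whose canonical orbit contains that of the real subgroup (his Theorem 1.17).

Both his proof of irreducibility in infinite dimension and his classification use the Monod–Py classification in the real case [MP2], which rests on [MP1]. His classification also uses continuous cohomology, Gelfand pairs, the Ricard–Rosendal boundedness theorem [RR], and Tsankov's automatic continuity theorem [T].

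Wang and Yang [WY, Theorem 1.3] removed the hypothesis on canonical orbits. Their proof combines:

- Monod's automatic continuity argument, and hence [RR] and [T];
- the boundary maps and scaling invariants of Ruiz Stolowicz [R];
- a Fourier-analytic rigidity theorem for boundary kernels;
- the theorem of [R] that translation lengths and Cartan arguments determine an irreducible representation.

They also classify the continuous irreducible representations of $\mathrm{PU}(1,n)$ for $2\le n<\infty$, which we do not address.

### What is new

The contribution is the proof, which assumes none of the results just listed. It uses only basic Hilbert space theory, harmonic functions on the disc, and the textbook geometry in §2.

- The classification is reduced to Cauchy's equation $\psi(a+b)=\psi(a)+\psi(b)$ with $\psi\ge0$. This is why no automatic continuity theorem is needed.
- The Cartan argument is determined by Proposition 1, which involves no group action and replaces the cohomological arguments.
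- Irreducibility follows from one average over a circle, in every dimension.

The theorem of [RR] is still needed, and we include a short proof. Theorem C(b) is stronger than Monod's statement, since $\alpha$ is arbitrary.

The binomial series behind $f_t$ and C(a) is Monod's argument, and we claim no new idea there. Maps such as $f_t$, and the expansion of the logarithm in §4, go back to Calabi [C]. Other borrowed ideas are credited where they occur.

## 2. The ball model

Inner products are linear in the second variable. A set is *total* if its complex linear span is dense. Two total families with the same inner products differ by a unitary operator. If their inner products are complex conjugate, they differ by an antiunitary operator.

On $\mathbb C\oplus H$ let $B(z\oplus u,w\oplus v)=\bar zw-\langle u,v\rangle$. Identify $x\in H$ with the line through $\hat x=1\oplus x$, so that $B(\hat x,\hat y)=1-\langle x,y\rangle$. The distance on $\mathbb B$ is given by

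$$\cosh d(x,y)=\frac{|1-\langle x,y\rangle|}{\sqrt{1-\|x\|^2}\sqrt{1-\|y\|^2}}.\tag{2}$$

The Cartan argument is the argument, in $(-\pi/2,\pi/2)$, of $B(\hat x,\hat y)B(\hat y,\hat z)B(\hat z,\hat x)$. Each factor has positive real part, so with principal arguments

$$\operatorname{Cart}(x,y,z)=\arg(1-\langle x,y\rangle)+\arg(1-\langle y,z\rangle)+\arg(1-\langle z,x\rangle).\tag{3}$$

In particular,

$$1-\langle x,y\rangle=e^{i\operatorname{Cart}(0,x,y)}\,\frac{\cosh d(x,y)}{\cosh d(x,0)\cosh d(0,y)}.\tag{4}$$

Isometry groups carry the topology of pointwise convergence. We use the following standard facts; see [BH, II.2, II.6, II.10] and [DSU, Chapters 2–3].

**(F1)** The space $\mathbb B$ is complete and CAT(0), and $d$ induces the norm topology. A group of isometries with a bounded orbit has a fixed point. Also $\ell(g)=\lim_n d(g^nx,x)/n$ for every $x$.

**(F2)** The isometries are the maps induced by bounded invertible operators on $\mathbb C\oplus H$ that are either linear and preserve $B$, or antilinear and conjugate $B$. The first kind are called holomorphic and preserve $\operatorname{Cart}$. The second kind change its sign. The stabiliser of $0$ consists of the unitary and antiunitary operators of $H$.

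**(F3)** For $a\in\mathbb B$, the transvection $\tau_a$ along the geodesic from $0$ to $a$ is a holomorphic isometry with $\tau_a0=a$. It tends to the identity as $a\to0$.

By (F2), isometries extend to the closed ball and preserve the unit sphere. The extension is weakly continuous. Indeed, if $T$ induces $g$, then $\widehat{gx}$ is $T\hat x$ divided by its first coordinate, which is nonzero for $\|x\|\le1$.

A representation into $\operatorname{Is}(\mathbb B)$ is *irreducible* if the operators inducing it preserve no closed complex subspace of $\mathbb C\oplus H$ other than $0$ and the whole space.

## 3. Proof of Theorem A

**The map.** For $|z|<1$ we have $1-(1-z)^t=\sum_{m\ge1}c_mz^m$, where $c_1=t$ and $c_{m+1}=\frac{m-t}{m+1}c_m\ge0$. Put

$$f_t(x)=\big(\sqrt{c_m}\,x^{\otimes m}\big)_{m\ge1}\in\bigoplus_{m\ge1}H^{\otimes m},$$

and let $H_t$ be the closed span of $f_t(\mathbb B)$. Then

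$$1-\langle f_tx,f_ty\rangle=(1-\langle x,y\rangle)^t.\tag{5}$$

So $f_t$ maps into $\mathbb B_t$, and (1) follows from (2) and (3). In particular $f_t$ is continuous. Since $f_t(0)=0$, the vectors $\widehat{f_tx}$ are total in $\mathbb C\oplus H_t$.

We have $H_1=H$. If $t<1$ and $e$ is a unit vector, the vectors $f_t(ze)$ with $0<|z|<1$ are linearly independent, by Vandermonde's determinant. This proves the assertion about dimensions.

Even the *real* span of $f_t(\mathbb B)$ is dense in $H_t$. Indeed, suppose that $v\in H_t$ and $\operatorname{Re}\langle v,f_tx\rangle=0$ for all $x$. Each holomorphic function $z\mapsto\langle v,f_t(ze)\rangle$ is then constant, hence zero, so $v=0$. As isometries fixing $0$ are real-linear, we obtain:

$$\text{an isometry of }\mathbb B_t\text{ is determined by its restriction to }f_t(\mathbb B).\tag{6}$$

**The representation.** Given $g\in\operatorname{Is}(\mathbb B)$, put $\tau=\tau_{f_t(g0)}$ and $f'=\tau^{-1}f_tg$. Then $f'(0)=0$. The set $f'(\mathbb B)=\tau^{-1}f_t(\mathbb B)$ is total in $H_t$, because its lifts are total in $\mathbb C\oplus H_t$.

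By (1), the maps $f'$ and $f_t$ give the same distances, and the same Cartan arguments up to a global sign. By (4), $f'=u_gf_t$ for a unitary or antiunitary operator $u_g$. Thus $\rho_t(g)=\tau u_g$ satisfies

$$\rho_t(g)f_t=f_tg.$$

By (6), $\rho_t$ is a homomorphism. The formula for translation lengths follows from (1) and (F1), since $|\log\cosh d-d|\le\log2$.

**Continuity.** As $g\to1$, we have $\tau\to1$, and hence $u_gf_t(x)\to f_t(x)$ for every $x$. The real-linear isometries $u_g$ therefore converge to the identity on a dense real subspace, and hence everywhere. So $\rho_t(g)\to1$.

**Irreducibility.** Let $W\ne0$ be a closed invariant subspace. By totality, $W$ is not $B$-orthogonal to all the vectors $\widehat{f_t(g0)}$. By invariance it is not $B$-orthogonal to $\hat0$, so it contains a vector $1\oplus v$.

The rotation $x\mapsto e^{i\theta}x$ acts on $H_t$ by multiplying the $m$-th component by $e^{im\theta}$. Averaging over $\theta$ gives $1\oplus0\in W$. So $W$ contains every $\widehat{f_t(g0)}$, and is the whole space. ∎

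*Remark.* For $\dim H<\infty$, the July 2018 version of [M] describes this representation as reducible and passes to its irreducible part. The argument above shows that the irreducible part is the whole space.

## 4. Distances determine the Cartan argument

By (2), a map $f\colon\mathbb B\to\mathbb B'$ satisfies $f(0)=0$ and $\cosh d(fx,fy)=\cosh^td(x,y)$ for all $x,y$ if and only if

$$|1-\langle fx,fy\rangle|=|1-\langle x,y\rangle|^t\qquad(x,y\in\mathbb B).\tag{7}$$

**Proposition 1.** *Let $t>0$, and let $f\colon\mathbb B\to\mathbb B'$ be any map satisfying (7). Then $t\le1$, and the kernel $1-\langle fx,fy\rangle$ is either identically $(1-\langle x,y\rangle)^t$ or identically its complex conjugate.*

*Proof.* The distance formula shows that $f$ is continuous. Taking logarithms in (7) gives

$$\sum_{m\ge1}\frac1m\operatorname{Re}\big\langle (fx)^{\otimes m},(fy)^{\otimes m}\big\rangle=-t\log|1-\langle x,y\rangle|.$$

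Fix a unit vector $e$ and put $F(z)=f(ze)$ for $|z|<1$. Take any circle in the open unit disc. Let $\mu$ be its uniform probability measure minus the point mass at its centre.

Set $x=ze$ and $y=we$, and integrate against $d\mu(z)\,d\mu(w)$. The series converges uniformly, since $\max\|F\|<1$ on the support of $\mu$. The right-hand side is harmonic in $w$, so its integral vanishes. We obtain

$$\sum_{m\ge1}\frac1m\Big\|\int F^{\otimes m}\,d\mu\Big\|^2=0.$$

Consider the terms $m=1,2$. They show that for every $v\in H'$, both $h_v=\langle v,F\rangle$ and $h_v^2=\langle v\otimes v,F\otimes F\rangle$ have the mean value property. So both are harmonic. As in a classical exercise, this gives

$$0=\partial\bar\partial(h_v^2)=2\,\partial h_v\cdot\bar\partial h_v.$$

Both factors are real-analytic, so one vanishes identically. Thus each $h_v$ is holomorphic or antiholomorphic. A vector space is not the union of two proper subspaces, so either all the $h_v$ are holomorphic or all are antiholomorphic.

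In the first case, for each $x\in\mathbb B$ the function

$$z\longmapsto\frac{1-\langle fx,f(ze)\rangle}{(1-\langle x,ze\rangle)^t}$$

is holomorphic, has modulus $1$, and equals $1$ at $z=0$. It is therefore identically $1$. In the second case the same holds with the numerator conjugated.

So each unit vector $e$ satisfies one of two identities, valid for all $x$ and $z$. Each identity is a closed condition on $e$. They exclude each other, since $(1-\langle x,ze\rangle)^t$ is not always real. The unit sphere is connected, so the same identity holds for all $e$.

Finally, for $\|x\|=r\in(0,1)$,

$$0\le\tfrac12\|f(x)+f(-x)\|^2=2-(1-r^2)^t-(1+r^2)^t.$$

If $t>1$, this contradicts the strict convexity of $s\mapsto s^t$. ∎

## 5. The unitary group has bounded orbits

In §5 and §6, $H$ is separable and infinite-dimensional, and $U$ is its unitary group. The following lemma is due to Ricard and Rosendal [RR]. The proof uses a diagonal argument with commutators, of the kind used for symmetric groups by Bergman [B].

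**Lemma 2.** *Every isometric action of the abstract group $U$ on a metric space has bounded orbits.*

*Proof.* Fix a point $p$ and put $|g|=d(gp,p)$. Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$. Call a closed subspace $L\subset H$ a *half* if it has infinite dimension and infinite codimension. Let $U(L)$ be the subgroup fixing $L^\perp$ pointwise. These subgroups are all conjugate, so $|\cdot|$ is bounded on all of them or on none.

Suppose it is bounded on none. Write $H=\bigoplus_{n\ge1,\,k\in\mathbb Z}L_{n,k}$ as an orthogonal sum of halves. Let $s_n\in U$ map $L_{n,k}$ onto $L_{n,k+1}$ for all $k$, and fix the other summands pointwise. Choose $u_n\in U(L_{n,0})$ with $|u_n|>n+2|s_n|$.

Define a single $g\in U$ that acts on $L_{n,k}$ as $s_n^ku_ns_n^{-k}$ if $k\ge0$, and as the identity if $k<0$. Then $u_n=g\,s_ng^{-1}s_n^{-1}$ for every $n$. So $n<2|g|$ for every $n$, which is absurd.

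Hence the stabiliser $S=U(L)U(L^\perp)$ of a fixed half $L$ is bounded. Write $M\sim M'$ if $M,M'$ are orthogonal halves whose sum is a half. Choose $w\in U$ with $L\sim wL$. Since $S$ is transitive on the neighbours of $L$, the neighbours of any $gL$ are the halves $gswL$ with $s\in S$.

Given $g\in U$, choose inductively an orthonormal sequence with $e_j\in L^\perp$ for even $j$ and $e_j\in(gL)^\perp$ for odd $j$. Then

$$L\sim\overline{\operatorname{span}}\{e_{4j}\}\sim\overline{\operatorname{span}}\{e_{4j+1}\}\sim gL.$$

So $g\in SwSwSwS$, which is a bounded set independent of $g$. ∎

## 6. Proof of Theorem B

We use irreducibility only in the following form.

**(I)** *If $\|\xi\|\le1$ and $\langle v,\cdot\rangle$ is constant on the orbit $\rho(G)\xi\subset H'$, then $v=0$.*

Indeed, if the constant is $c$, the functional $z\oplus a\mapsto\langle v,a\rangle-cz$ vanishes on the lifts of the orbit. These span a nonzero invariant subspace, which is dense.

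### Step 1. The orbit map

The stabiliser of $0$ in $G$ contains $U$ with index at most two. By Lemma 2 and (F1), it fixes a point of $\mathbb B'$. After conjugating $\rho$, we may assume that this point is $0$. Every element of $U$ is a square, by the spectral theorem, so $\rho(U)$ consists of unitary operators.

Define the equivariant map $f\colon\mathbb B\to\mathbb B'$ by $f(g0)=\rho(g)0$. By (I), $f(\mathbb B)$ is total in $H'$. Since $G$ is transitive on ordered pairs of points at a given distance,

$$d(fx,fy)=\delta\big(d(x,y)\big)$$

for some function $\delta\ge0$.

By (I), $\rho(G)$ has no fixed point, so $\delta$ is unbounded by (F1). An isosceles triangle with sides $R,R,r$ shows that $\delta(r)\le2\delta(R)$ for $r\le2R$. So $\delta$ is bounded on bounded intervals.

### Step 2. The group $\rho(U)$ fixes no nonzero vector of $H'$

This adapts the classical proof that the decomposition $G=KP$ makes spherical vectors unique.

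Fix a unit vector $e\in H$. Since $\delta$ is unbounded, there are $r_n\in[0,1)$ such that $a_n=f(r_ne)$ satisfies $\|a_n\|\to1$. Passing to a subsequence, we may assume that $a_n$ converges weakly to some $\xi$ with $\|\xi\|\le1$.

Let $g\in G$ fix $e$, and let $T$ be an operator inducing $g$. Then $B(\hat e,T\hat e)=0$. Since $\widehat{re}=r\hat e+(1-r)\hat0$, the quantity

$$\cosh d\big(re,g(re)\big)=\frac{|B(\widehat{re},T\,\widehat{re})|}{1-r^2}$$

is bounded for $0\le r<1$. By Step 1, the points $b_n=\rho(g)a_n$ stay at bounded distance from $a_n$. So (2) gives

$$\|a_n-b_n\|^2\le2\,|1-\langle a_n,b_n\rangle|\le2\cosh d(a_n,b_n)\sqrt{1-\|a_n\|^2}\longrightarrow0.$$

By weak continuity of the isometry $\rho(g)$, we get $\rho(g)\xi=\xi$.

Thus the stabiliser of $e$ fixes $\xi$. Since $U$ is transitive on the unit sphere, $\rho(G)\xi=\rho(U)\xi$. If $v$ is fixed by $\rho(U)$, then $\langle v,\cdot\rangle$ is constant on this orbit. So $v=0$ by (I).

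### Step 3. If $x\perp y$, then $fx\perp fy$

The idea of taking a weak limit in new orthogonal directions comes from Olshanski's multiplicativity theorem for spherical functions; see [O] and [N].

The group $U$ is transitive on orthogonal pairs with given norms. So there is a function $c$ such that

$$\langle fx,fy\rangle=c(\|x\|,\|y\|)\qquad\text{whenever }x\perp y.$$

Fix $r\in[0,1)$. For each finite set $E\subset\mathbb B$, choose $y_E\perp E$ of norm $r$. Direct these sets by inclusion, and let $v$ be a weak cluster point of the bounded net $f(y_E)$. Then

$$\langle fx,v\rangle=c(\|x\|,r)\qquad\text{for all }x\in\mathbb B.$$

For $u\in U$ it follows that

$$\langle fx,\rho(u)v\rangle=\langle f(u^{-1}x),v\rangle=\langle fx,v\rangle.$$

As $f(\mathbb B)$ is total, $\rho(u)v=v$. By Step 2, $v=0$. Hence $c=0$.

### Step 4. Pythagoras

Put $D=\log\cosh d$. By Step 1, $D(fx,fy)=\psi(D(x,y))$ for an unbounded function $\psi\colon[0,\infty)\to[0,\infty)$. Formula (2) gives the hyperbolic theorem of Pythagoras:

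$$D(x,y)=D(x,0)+D(0,y)\qquad\text{if }x\perp y.$$

By Step 3 it applies to $fx,fy$ as well. Therefore

$$\psi(a+b)=\psi(a)+\psi(b)\qquad(a,b\ge0).$$

A nonnegative additive function is monotone, hence linear. So $\psi(a)=ta$ for some $t>0$. This says that $\cosh d(fx,fy)=\cosh^td(x,y)$, so $f$ satisfies (7).

### Step 5. Conclusion

By Proposition 1 and (5), we have $t\le1$, and the total families $(fx)$ and $(f_tx)$ have equal or conjugate inner products. So $f=\gamma f_t$ for a unitary or antiunitary operator $\gamma\colon H_t\to H'$. Then

$$\gamma^{-1}\rho(g)\gamma\,f_t=f_t\,g=\rho_t(g)f_t,$$

and (6) gives $\gamma^{-1}\rho(g)\gamma=\rho_t(g)$.

Translation lengths determine $t$. For the uniqueness of $\gamma$, consider an isometry of $\mathbb B_t$ commuting with $\rho_t(G)$. It fixes $0$, which is the only point of $\mathbb B_t$ fixed by the images of all the rotations $x\mapsto e^{i\theta}x$. It therefore fixes the orbit $f_t(\mathbb B)$ pointwise, and is the identity by (6). ∎

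## 7. Proof of Theorem C

Let $\beta\colon X^2\to[0,\infty)$ be symmetric and equal to $1$ on the diagonal. Let $\alpha\colon X^3\to(-\pi/2,\pi/2)$ be alternating and satisfy the cocycle identity

$$\alpha(x,y,z)=\alpha(o,x,y)+\alpha(o,y,z)+\alpha(o,z,x).\tag{8}$$

Following [M], the pair $(\beta,\alpha)$ is a *kernel of complex hyperbolic type* if, for every $o\in X$, the kernel

$$\beta(x,o)\beta(o,y)-e^{i\alpha(o,x,y)}\beta(x,y)$$

is positive semidefinite. Taking $x=y$ shows that $\beta\ge1$. Positive semidefinite kernels are exactly Gram kernels. So, for $\beta\ge 1$, the condition says that for each $o$ there is a map $h$ from $X$ to a Hilbert space with

$$e^{i\alpha(o,x,y)}\frac{\beta(x,y)}{\beta(x,o)\beta(o,y)}=1-\langle hx,hy\rangle.\tag{9}$$

Taking $x=y$ in (9) shows that $\|hx\|<1$.

(a) The case $t=0$ is trivial. For $t>0$, raise (9) to the power $t$. By (5), which holds in any Hilbert space, $f_t\circ h$ satisfies (9) for the pair $(\beta^t,t\alpha)$.

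(b) Take $o=0$. Then (9) reads

$$1-\langle hx,hy\rangle=e^{i\alpha(0,x,y)}|1-\langle x,y\rangle|^t.$$

If $t=0$, the diagonal gives $h=0$, so $\alpha(0,x,y)=0$. If $t>0$, Proposition 1 gives $t\le1$ and $\alpha(0,x,y)=\pm t\arg(1-\langle x,y\rangle)$, with a constant sign. In both cases, (8) and (3) give $\alpha=\pm t\operatorname{Cart}$. ∎
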